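# Cyclotomic double affine Hecke algebras and q-quasi-invariants without genericity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Etingof and Finkelberg described their cyclotomic DAHA by equivariant K-theory and as a stabilizer of function spaces, in both cases only after completing at $q=1$. We remove the completion, and find exactly the parameters for which the second description holds. We then determine, for every $S_n$ and every $q\in\mathbb C^\times$, when the $q$-deformed quasi-invariants have the classical Hilbert series and when they are Cohen–Macaulay.

## 1. Introduction

Fix $n\ge2$ and $l\ge1$. Put $W=S_n$ and $f(y)=\prod_{c=1}^l(y-Z_c)$. Let $\mathbb H$ be the double affine Hecke algebra (DAHA) of $GL_n$ with parameters $q,t$. The *cyclotomic DAHA* of [BEF] is the subalgebra $\mathbb H^f\subset\mathbb H$ generated by
$$T_1,\dots,T_{n-1},\qquad Y_1^{\pm1},\dots,Y_n^{\pm1},\qquad \pi,\qquad \pi_-=\pi^{-1}f(Y_1).$$
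The main result of [BEF] compares several descriptions of this algebra. It is then applied to quasi-invariants.

### Previous results

**K-theory.** In [BEF, §4], $\mathbb H^f$ is mapped to a K-theoretic convolution algebra $\mathcal K^l$. The map is proved to be an isomorphism after completion at $q=t=Z_c=1$, and is expected to be one in general. The homological analogue is proved in [BEF] and by Webster [We]. Crișan [Cr] and Klyuev [Kl] recently described such convolution algebras by residue conditions.

**Function spaces.** Write $Z_c=q^{z_c}$ and $\mathbf P_c=(X_1\cdots X_n)^{z_c}\mathbb C[X_1,\dots,X_n]$. By [BEF, Cor. 3.7], $\mathbb H^f$ is the common stabilizer in $\mathbb H$ of the $\mathbf P_c$ if $q=e^\varepsilon$ is formal, $z_c-z_{c'}\notin\mathbb Z$ for $c\neq c'$, and $t=q^{-\kappa}$ with $\kappa$ outside a countable set. The non-formal statement is left open in Remark 3.12 there. A footnote to Theorem 2.10 asks whether genericity of $\kappa$ is needed in the degenerate case.

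**Quasi-invariants.** For $m\ge0$ put $\delta_m(x,y)=\prod_{a=-m}^m(x-q^ay)$. Chalykh's algebra [Cha] is
$$Q_{m,q}=\{F\in\mathbb C[X]:\ \delta_m(X_i,X_j)\text{ divides }(1-s_{ij})F\text{ for all }i<j\}.$$
By [BEF, Thm. 6.2], for $q$ outside an unspecified countable set, $Q_{m,q}$ is free over $\mathbb C[X]^W$ and has the Hilbert series of $Q_{m,1}$. Theorems 6.9 and 6.16 there are cyclotomic and twisted versions, and Remark 6.17 expects all three for every $q\neq0$.

Wang [Wa], following Ren and Xu [RX], gave a sufficient condition for the Hilbert series to change at a root of unity, and studied $n=3$ in more detail. To my knowledge, for general $n$ the exceptional set was not known to be finite or to consist of roots of unity.

### New results

**Theorem A.**

1. The map $\mathbb H^f\to\mathcal K^l$ is an isomorphism over $\mathbb C[q^{\pm1},t^{\pm1/2},Z_1^{\pm1},\dots,Z_l^{\pm1}]$, and after every specialization.
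2. Let $q,t,Z_c\in\mathbb C^\times$. Then $\mathbb H^f$ is the common stabilizer of the $\mathbf P_c$ in $\mathbb H$ if and only if $q$ is not a root of unity and $Z_c/Z_{c'}\notin q^{\mathbb Z}$ for $c\ne c'$. There is no condition on $t$.
3. For every $\kappa\in\mathbb C$, the degenerate cyclotomic DAHA with $\hbar=1$ is the corresponding stabilizer in the degenerate DAHA if and only if $z_c-z_{c'}\notin\mathbb Z$ for $c\ne c'$.

**Theorem B.** If $q\in\mathbb C^\times$ is not a root of unity, then $Q_{m,q}$ is free over $\mathbb C[X]^W$ and has the Hilbert series of $Q_{m,1}$.

If $q$ has finite order $p$, let $r$ be the remainder of $m$ modulo $p$, and put $\rho=\min(r,\,p-1-r)$. Then:

1. $Q_{m,q}$ has the Hilbert series of $Q_{m,1}$ if and only if $n\rho<p$.
2. $Q_{m,q}$ is free over $\mathbb C[X]^W$ (equivalently, Cohen–Macaulay) if and only if $n\rho<p$, or $n\le3$, or $q^{2m+1}=1$.

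So every exceptional $q$ has order at most $nm$. Freeness first fails at $n=4$, $m=1$, $q=\pm\sqrt{-1}$.

The positive part of Theorem B rests on a more general statement. Let $\Bbbk$ be any field and $q\in\Bbbk^\times$. Let $A\in(\Bbbk^\times)^n$ have distinct values $Z_1,\dots,Z_l$. The *type* of $A$ is the partition of $\{1,\dots,n\}$ by equality of the $A_i$. Define
$$Q_m(A)=\{F\in\Bbbk[X]:\ A_i^aF=A_j^a\,s_{ij}F\ \text{ on }X_i=q^aX_j,\ \text{ for all } i\ne j,\ |a|\le m\}.$$
Call $(q,A)$ *$m$-admissible* if
$$q^j\ne1\quad(1\le j\le nm),\qquad Z_c\ne q^aZ_{c'}\quad\big(c\ne c',\ |a|\le(n-1)(m+1)\big).$$

**Theorem C.** If $(q,A)$ is $m$-admissible, then $Q_m(A)$ is free over $\Bbbk[X]^W$, and its Hilbert series depends only on $m$ and the type of $A$.

**Corollary D.** The cyclotomic Theorem 6.9 of [BEF] holds outside a finite set of roots of unity. For real exponents, the twisted Theorem 6.16 holds for every $q>0$.

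I do not settle the further expectation of [BEF, Remark 6.17], on twisted quasi-invariants whose exponents differ by nonzero integers.

**Sources of ideas.** Theorem A(1) is the most routine part. It uses a leading-term argument of the kind found in [We] and [Cr]. Section 3 follows the norm method of Dunkl and Griffeth [DG]; related hook formulas for $l=1$ are in [Du, DL]. Section 4 deforms the vector-valued quasi-invariants of Berest and Chalykh [BC] along the extended Shi arrangement, and shifts the parameter as in [BEG]. See [AEFY] for other links between quasi-invariants and arrangements. The use of $p$-th powers in Section 5 comes from [RX, Wa], and the obstruction to freeness is the one in Stanley's criterion for graphic arrangements.

## 2. A triangular basis and Theorem A

### Conventions

We work over a domain $R$ containing units $q,t,Z_c$. Our $T_i$ is $t^{1/2}$ times that of [BEF], so $(T_i-t)(T_i+1)=0$.

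Let $\widetilde W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(j+n)=w(j)+n$. It is generated by $s_1,\dots,s_{n-1}$ and $\pi:j\mapsto j+1$, and has its usual length $\ell$ and Bruhat order. Both $\widetilde W$ and $\mathbb H$ are graded by $\deg\pi=1$, with the other generators of degree $0$.

Put $\mathcal Y=R[Y_1^{\pm1},\dots,Y_n^{\pm1}]$, $Y_{j+n}=q^{-1}Y_j$ and $w(Y_j)=Y_{w(j)}$. Put $\zeta(x)=(1-tx)/(1-x)$. We use three standard facts [Che].

**(H1)** $\mathbb H=\bigoplus_{w\in\widetilde W}\mathcal YT_w$, and $T_wg\in w(g)T_w+\sum_{u<w}\mathcal YT_u$ for $g\in\mathcal Y$.

**(H2)** $\mathbb H$ embeds in $\operatorname{Frac}(\mathcal Y)\rtimes\widetilde W$ by $\pi\mapsto\pi$ and $T_i\mapsto t+\zeta(Y_i/Y_{i+1})(s_i-1)$. The intertwiner $\Phi_i=T_i-t+\zeta(Y_i/Y_{i+1})$ satisfies
$$\Phi_ig=s_i(g)\Phi_i,\qquad\Phi_i^2=\zeta(Y_i/Y_{i+1})\,\zeta(Y_{i+1}/Y_i).$$

**(H3)** $\mathbb H$ maps to the skew group algebra of $W\ltimes\mathbb Z^n$ over rational functions in $X$. Writing $\tau_i$ for the shift $X_i\mapsto qX_i$, the map is
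$$T_i=t+\zeta(X_i/X_{i+1})(s_i-1),\qquad\pi=X_1T_1\cdots T_{n-1},$$
$$Y_1=t^{n-1}T_1^{-1}\cdots T_{n-1}^{-1}\omega,\qquad\omega=s_{n-1}\cdots s_1\tau_1,\qquad Y_{i+1}=t^{-1}T_iY_iT_i.$$

For a weight $\eta$ of $\mathcal Y$, write $\eta_j=\eta(Y_j)$, so that $(w\eta)_j=\eta_{w^{-1}(j)}$. Its *coordinates* are $\eta_1,\dots,\eta_n$.

Let $H$ be the subalgebra generated by $\mathcal Y$ and $T_1,\dots,T_{n-1}$. Let $D=\{u\in\widetilde W:u(1)<\dots<u(n)\}$. For an $H$-module $S$ put
$$I(S)=\mathbb H\otimes_HS=\bigoplus_{u\in D}T_uS,\qquad I_+(S)=\bigoplus_{u\in D,\ u(1)>0}T_uS.$$
These are $R[X^{\pm1}]\otimes S$ and $R[X]\otimes S$. By (H1), their weights are the corresponding $u\chi$, with $\chi$ a weight of $S$. If $u(i)=\sigma(i)+n\nu_i$ with $\sigma\in W$, then
$$(u\chi)_{\sigma(i)}=q^{\nu_i}\chi_i,\qquad\nu_1\le\dots\le\nu_n,\qquad u(1)>0\iff\nu_1\ge0.\tag{1}$$
When the $\nu_i$ increase strictly, every $\sigma$ occurs.

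### The basis

Put
$$N(w)=w(\mathbb Z_{>0})\cap\mathbb Z_{\le0},\qquad f_w=\prod_{j\in N(w)}f(Y_j).$$
A *leading coefficient* of $\sum g_uT_u$ is a nonzero $g_w$ with $\ell(w)$ maximal.

**Lemma 1.** The left $\mathcal Y$-module $\mathbb H^f$ has a basis
$$b_w\in f_wT_w+\sum_{u<w}\mathcal YT_u\qquad(w\in\widetilde W),$$
compatible with change of $R$. If $N(w)=\emptyset$, then $b_w=T_w$ is a word in $\pi$ and $\ell(w)$ letters $T_i$. Otherwise $b_w\in\mathbb H^f\pi_-H$.

*Proof.* Put $b_1=1$. For $w\ne1$, use the first rule that applies.

* If $w(i)>w(i+1)$ for some $1\le i<n$, take the least such $i$ and put $b_w=b_{ws_i}T_i$. Passing to $ws_i$ lowers $\ell$ and preserves $N$.
* If $w(1)\le0$, put $b_w=b_{w\pi}\pi_-$. Here $N(w\pi)=N(w)\setminus\{w(1)\}$.
* Otherwise $0<w(1)<\dots<w(n)$ and $w(n)>n$. Put $b_w=b_{w\pi^{-1}}\pi$. Here $N(w\pi^{-1})=N(w)=\emptyset$, and the degree drops but stays nonnegative.

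The recursion terminates by lexicographic induction on $(|N(w)|,|\deg w|,\ell(w))$. By (H1), $b_w$ has the stated form. In particular the $b_w$ are independent.

Let $\mathcal Y'$ be $\mathcal Y$ with all $Y_i-Y_j$ and $tY_i-Y_j$ inverted, for $i\not\equiv j\pmod n$. Since $N(uv)\subset N(u)\cup uN(v)$, the sum $\bigoplus_w\mathcal Y'f_ww$ is a subring of the algebra in (H2). It contains the generators of $\mathbb H^f$.

Let $g_w$ be a leading coefficient of $h\in\mathbb H^f$. The coefficient of $w$ in $h$ is $g_w$ times a unit of $\mathcal Y'$, so $g_w\in f_w\mathcal Y'$. The prime factors $Y_j-Z_c$ of $f_w$ divide none of the inverted elements. Hence $f_w$ divides $g_w$ in $\mathcal Y$. Subtracting $(g_w/f_w)b_w$ and repeating shows that the $b_w$ span. ∎

### Proof of Theorem A(1)

We recall the following from [BEF, §4]. The algebra $\mathcal K^l$ is the equivariant K-theory of a space $\mathcal R^l$ over the variety of affine flags $M_\bullet$. It is obtained from $\mathcal R^0$ by adding a map $\mathbb C[[z]]^l\to M_0\cap L_0$, where $L_\bullet$ is the base flag. The Schubert cells filter $\mathcal K^l$, with one free rank-one $\mathcal Y$-module for each $w$. Gysin pullback along the zero section of the bundle $\operatorname{Hom}(\mathbb C[[z]]^l,M_0)$ is an embedding
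$$\mathbf z^*:\mathcal K^l\hookrightarrow\mathcal K^0[Z_1^{\pm1},\dots,Z_l^{\pm1}]=\mathbb H,$$
whose image contains $\mathbb H^f$.

The class $T_w$ is supported over the closure of the cell of $w$. Since the $T_w$ form a basis, triangularity shows that $T_w$ generates the rank-one module of that cell.

Over this cell, $\mathbf z^*$ is multiplication by the Euler class $E_w$ of $\operatorname{Hom}(\mathbb C^l,M_0/(M_0\cap L_0))$. So the image of $\mathbf z^*$ has a basis with leading terms $E_wT_w$.

Choose a topological basis $(\epsilon_j)_{j\in\mathbb Z}$ with $L_r=\langle\epsilon_j:j>r\rangle$. At the fixed point $w$ we have $M_r=\langle\epsilon_{w(j)}:j>r\rangle$, so $\dim M_0/(M_0\cap L_0)=|N(w)|$. Hence $E_w$ is a product of $l|N(w)|$ nonunits.

Since $b_w$ lies in the image, $E_w$ divides $f_w$. But $f_w$ is a product of exactly $l|N(w)|$ primes. So the two are associates, and the $b_w$ span the image. The statement about specialization follows from Lemma 1. ∎

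### Proof of Theorem A(2)

We have $\mathbf P_c=I_+(S_c)$, where $S_c$ is the character $T_i=t$, $Y_i=Z_ct^{i-1}$. It is preserved by $\mathbb H^f$ [BEF, Prop. 3.6].

Suppose $q$ is not a root of unity and $h=\sum g_uT_u$ preserves $\mathbf P_c$. Let $g_w$ be a leading coefficient and $j\in N(w)$. We claim that $Y_j-Z_c$ divides $g_w$.

Write $w^{-1}(j)=i+n\nu_1$ with $1\le i\le n$ and $\nu_1\ge0$. Fix $\sigma\in W$ with $\sigma(1)=i$. Choose $\nu_1<\nu_2<\dots<\nu_n$ with all gaps sufficiently large. By (1), $\mathbf P_c$ contains an eigenvector $v$ of weight $\eta$, where $\eta_{\sigma(k)}=Z_cq^{\nu_k}t^{k-1}$. Then $(w\eta)_j=Z_c$.

The weight $w\eta$ does not occur in $\mathbf P_c$. Indeed, since $j\le0$, one of its coordinates is $Z_cq^{-b}$ with $b>0$ fixed. The others are $Z_cq^{\nu_k+O(1)}t^{k-1}$ for $k\ge2$. Suppose these were a permutation of the numbers $Z_cq^{\mu_k}t^{k-1}$, with $0\le\mu_1\le\dots\le\mu_n$. The equation $q^a=t^{a'}$ has finitely many integer solutions with $|a'|<n$. So $Z_cq^{-b}$ corresponds to a bounded $\mu_k$, and all other coordinates to large ones. This forces $k=1$ and $\mu_1=-b$, a contradiction.

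Now expand $hv$ using reduced words and (H2). Because the gaps are large, the finitely many weights encountered are distinct, and none has two coordinates with ratio $1$ or $t^{\pm1}$. All intertwiners involved are therefore defined and invertible. The component of $hv$ of weight $w\eta$ is thus $g_w(w\eta)$ times a nonzero vector, so $g_w(w\eta)=0$.

As $\nu_2,\dots,\nu_n$ vary, the points $w\eta$ are Zariski dense in $\{Y_j=Z_c\}$. This proves the claim.

If also $Z_c/Z_{c'}\notin q^{\mathbb Z}$ for $c\neq c'$, the primes $Y_j-Z_c$ are pairwise non-associate. So $f_w$ divides $g_w$ whenever $h$ preserves all $\mathbf P_c$. Subtracting $(g_w/f_w)b_w$ and repeating gives $h\in\mathbb H^f$.

For the converse, Lemma 1 shows that $g\pi^{-K}\in\mathbb H^f$ only if $\prod_{-K<j\le0}f(Y_j)$ divides $g$. In each case below, $g\pi^{-K}$ preserves all $\mathbf P_c$, but this divisibility fails for large $K$.

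* If $Z_c/Z_{c'}\in q^{\mathbb Z}$ for some $c\ne c'$, let $g$ be the least common multiple over $c$ of the products $\prod_{-K<j\le0}(Y_j-Z_c)$. For each $c$, the element $g\pi^{-K}$ is a left $\mathcal Y$-multiple of $(\pi^{-1}(Y_1-Z_c))^K$, which preserves $\mathbf P_c$.
* If $q^p=1$, then $(Y_1\cdots Y_n)^p$ is central and acts on $I(S_c)$ by a scalar $\beta_c$. Take $g=\prod_c((Y_1\cdots Y_n)^p-\beta_c)$. ∎

### Proof of Theorem A(3)

In the degenerate DAHA, (H1) and (H2) hold with $\mathcal Y=\mathbb C[y_1,\dots,y_n]$, $y_{j+n}=y_j-1$, $t=1$, and $(y_i-y_j-\kappa)/(y_i-y_j)$ in place of $\zeta(Y_i/Y_j)$. Replace the primes $Y_j-Z_c$ by $y_j-z_c$, and the weights $Z_cq^{\nu_k}t^{k-1}$ by $z_c+\nu_k-(k-1)\kappa$. The proofs of Lemma 1 and of part (2) then apply word for word, with differences in place of ratios. The root-of-unity case does not arise. ∎

## 3. A hook formula

Let $e_+$ and $e_-$ be the idempotents of the finite Hecke algebra with $T_ie_+=te_+$ and $T_ie_-=-e_-$. They exist when $[n]_t!$ is invertible.

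**Proposition 2.** Over a field $\Bbbk$, assume
$$t^h\ne q^k\quad(0\le k<h\le n),\qquad Z_c\ne q^kt^hZ_{c'}\quad(c\ne c',\ |k|,|h|<n).\tag{2}$$
Then $e_+M\ne0$ for every nonzero graded $\mathbb H^f$-module $M$ whose degrees are bounded below. If (2) holds with $t^{-1}$ in place of $t$, then $e_-M\ne0$.

*Proof.* Replacing $T_i$ by $-t^{-1}T_i$, with $\pi$ and $\mathcal Y$ fixed, changes $t$ to $t^{-1}$ and exchanges $e_+$ and $e_-$. So it suffices to treat $e_+$.

Let $\Lambda$ be $\mathbb Z[q^{\pm1},t^{\pm1},Z_c^{\pm1}]$ with the differences in (2) inverted. Let $\mathbb K$ be its fraction field.

We use the seminormal representations of Ariki and Koike [AK]. For each $l$-multipartition $\lambda$ of $n$ there is an $H$-module $S^\lambda$, free over $\Lambda$, with a basis indexed by standard tableaux. On a basis vector, $Y_i$ acts by $Z_ct^{b-a}$ if $i$ lies in row $a$ and column $b$ of component $c$. Under (2), the algebra $H_\Bbbk/(f(Y_1))$ is semisimple, with simple modules $S^\lambda_\Bbbk$ [Ar].

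The lowest component of $M$ is killed by $\pi_-$, hence by $f(Y_1)=\pi\pi_-$. So it contains some $S^\lambda_\Bbbk$. We will construct an element of $\mathbb H^fe_+\mathbb H^f$ that does not kill it.

**Step 1: a generic module.** Put $V=I_+(S^\lambda_{\mathbb K})$. The weights (1) of $I(S^\lambda_{\mathbb K})$ have multiplicity one, since the exponents of $q$ determine $u$. The subspace $V$ is the sum of the weight spaces whose exponents are all nonnegative.

The operator $\pi^{-1}$ sends the weight $\eta$ to $(\eta_2,\dots,\eta_n,q^{-1}\eta_1)$. If $\eta=u\chi$ occurs in $V$ and $\eta_1$ has exponent $0$, then $u(1)=1$, so $f(\eta_1)=0$. Hence $V$ is an $\mathbb H^f$-module, and $\pi_-$ kills $V_0=S^\lambda_{\mathbb K}$.

No weight has $\eta_i=\eta_{i+1}$, since otherwise $T_i$ would produce a Jordan block for $Y_i$. So the $\Phi_i$ are defined on $V$.

For a partition $\mu$ with hook lengths $h(s)$, put
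$$h_\mu(z)=z^{\sum_a(a-1)\mu_a}\prod_{s\in\mu}(1-z^{h(s)})^{-1}.\tag{3}$$
This is the graded multiplicity of the representation $\mu$ in the polynomial ring in $|\mu|$ variables.

At $t=1$, the seminormal action of the $T_i$ becomes the representation of $W$ induced from the components $\lambda^{(c)}$. The action on $V$ becomes its tensor product with the polynomial ring. The rank of an idempotent is unchanged by specialization, so $e_+V$ has Hilbert series $\prod_ch_{\lambda^{(c)}}(z)$.

**Step 2: a matrix coefficient.** Fill the first rows of all components, then the second rows, and so on, each from left to right. Let $v$ be the basis vector of this tableau, $\chi$ its weight, and $a_i$ the row containing $i$. Put $d=\sum_i(a_i-1)$. By Step 1, $\dim e_+V_d=1$.

Let $\sigma\in W$ reverse the order of the blocks on which $a_i$ is constant, keeping the order within each block. Define $w(i)=\sigma(i)+n(a_i-1)$. Both $w$ and $w^{-1}$ lie in $D$, so $w$ is the unique shortest element of $WwW$. The weight $\psi=w\chi$ has the distinct coordinates $\psi_{\sigma(i)}=q^{a_i-1}\chi_i$.

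Let $B=b_w$, a word in $\pi$ and the $T_i$. Let $B^*$ be the reversed word with $\pi$ replaced by $\pi_-$. Let $\theta$ be the coefficient of $v$ in $B^*e_+Bv$.

In the realization (H2), Macdonald's formula reads
$$\sum_{u\in W}T_u=\sum_{u\in W}u\cdot\prod_{i<j}\zeta(Y_j/Y_i).$$
So the diagonal entry of $e_+$ at $\psi$ is $\prod_{i<j}\zeta(\psi_j/\psi_i)/[n]_t!$, which is nonzero. Now $e_+$ has rank one on $V_d$ and commutes with $\mathcal Y^W$. It therefore kills every weight space of $V_d$ outside the orbit $W\psi$, and its image lies in the weight spaces of that orbit.

Expand each $T_i$ in $B$ and $B^*$ as $\Phi_i$ plus a diagonal operator. Comparing exponents of $q$ shows that $u\chi\in W\psi$ implies $u\in WwW$. By minimality of $w$, no proper subword connects $\chi$ to $W\psi$ in either direction. Only the term with every $T_i$ replaced by $\Phi_i$ contributes to $\theta$.

This term is evaluated from the middle outwards, using the formula for $\Phi_i^2$ and $\pi_-\pi=f(qY_n)$. Each letter $\pi$ multiplies one coordinate by $q$, and this happens $a_i-1$ times to $\chi_i$. The letters $T_i$ correspond to the inversions of $w$, which are the pairs $(i,j+kn)$ with $1\le k<a_i-a_j$. Hence
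$$\theta=\prod_i\prod_{k=1}^{a_i-1}f(q^k\chi_i)\cdot\prod_{i,j}\prod_{k=1}^{a_i-a_j-1}\zeta\Big(\frac{q^k\chi_i}{\chi_j}\Big)\zeta\Big(\frac{\chi_j}{q^k\chi_i}\Big)\cdot\frac{\prod_{i<j}\zeta(\psi_j/\psi_i)}{[n]_t!}.$$

**Step 3: $\theta$ is a unit of $\Lambda$.** Factors involving two different $Z_c$ are units, because contents in different components differ by at most $n-2$. Pairs within a row of length $b$ contribute the unit $[b]_t!$.

For the remaining factors, fix a component $\mu$ and $k\ge1$, and write $\langle h\rangle=1-q^kt^{-h}$. Fix a box $(a,b)$ with $a>k$. For another box $(a',b')$ put $h=a-b-a'+b'$. Up to units, the box $(a,b)$ contributes:

* $\langle a-b\rangle$, from $f$;
* $\langle h-1\rangle/\langle h\rangle$ for each $(a',b')$ with $a'<a-k$;
* $\langle h+1\rangle/\langle h\rangle$ for each $(a',b')$ with $a'\le a-k$.

The products over $b'$ telescope. The terms from the left ends of the rows cancel against each other and against $\langle a-b\rangle$. What remains is
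$$\prod_{a'\le a-k}\langle a-b-a'+\mu_{a'}+1\rangle\Big/\prod_{a'<a-k}\langle a-b-a'+\mu_{a'}\rangle.$$
For fixed $a'$ and $b$, the product over $a'+k\le a\le\mu'_b$ telescopes to $\langle\mu'_b-b-a'+\mu_{a'}+1\rangle$, where $\mu'$ is the transpose. The argument of this bracket is the hook length of $(a',b)$. Therefore
$$\theta=(\text{unit})\cdot\prod_{s\in\lambda}\ \prod_{k=1}^{\operatorname{leg}(s)}\big(1-q^kt^{-h(s)}\big).$$
Since $\operatorname{leg}(s)<h(s)\le n$, this is a unit.

**Step 4: specialization.** The element $B^*e_+B$ has degree $0$. By Lemma 1 it equals $h_0+h_1$, with $h_0\in H_\Lambda$ and $h_1\in\mathbb H^f_\Lambda\pi_-H_\Lambda$. It acts as $h_0$ on both $S^\lambda_{\mathbb K}\subset V$ and $S^\lambda_\Bbbk\subset M$. So in $M$ the coefficient of $v$ in $B^*e_+Bv$ is the image of $\theta$, which is nonzero. ∎

## 4. Proof of Theorem C

We use induction on $m$, for all fields at once. The case $m=0$ is clear, since $Q_0(A)=\Bbbk[X]$. Let $m\ge1$, let $(q,A)$ be $m$-admissible, and put $t=q^{-m}$.

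For $0\le k<h\le n$ we have $1\le mh-k\le nm$. So admissibility gives (2) for $t^{-1}$, and Proposition 2 yields:

$(*)$ A graded $\mathbb H^f$-module that is bounded below and killed by $e_-$ is zero.

### A module containing both $Q_m$ and $Q_{m-1}$

Consider tuples $\phi=(\phi_w)_{w\in W}$ of rational functions in $X$. Put
$$(u\phi)_w=u(\phi_{u^{-1}w})\quad(u\in W),\qquad(\tau_i\phi)_w=A_{w^{-1}(i)}\,\tau_i(\phi_w).$$
By (H3), this defines an action of $\mathbb H$. Let $C_{ij}(a)$ be the condition
$$A_{w^{-1}(i)}^a\,\phi_w=A_{w^{-1}(j)}^a\,\phi_{s_{ij}w}\quad\text{on }X_i=q^aX_j,\quad\text{for all }w.$$
It is linear over functions regular along this hyperplane, and $C_{ij}(a)=C_{ji}(-a)$. If $\phi$ satisfies $C_{ij}(a)$, direct substitution shows that:

* $u\phi$ satisfies $C_{u(i)u(j)}(a)$;
* $\tau_i\phi$ satisfies $C_{ij}(a-1)$;
* $\tau_k\phi$ satisfies $C_{ij}(a)$ for $k\ne i,j$.

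Let $\mathbf Q$ be the graded space of polynomial tuples satisfying $C_{ij}(a)$ for all $i<j$ and $-m<a\le m$.

**Lemma 3.** The space $\mathbf Q$ is an $\mathbb H^f$-module. As graded $\Bbbk[X]^W$-modules,
$$e_+\mathbf Q\cong Q_m(A),\qquad e_-\mathbf Q\cong\nabla\cdot Q_{m-1}(A),\qquad\text{where }\nabla=\prod_{i<j}(X_j-tX_i).$$

*Proof.* Let $\phi\in\mathbf Q$. By $C_{i,i+1}(0)$, the tuple $\partial_i\phi=(s_i\phi-\phi)/(X_i-X_{i+1})$ is polynomial. We have
$$T_i\phi=t\phi+(tX_i-X_{i+1})\partial_i\phi.$$
The tuple $s_i\phi$ satisfies all defining conditions of $\mathbf Q$ except possibly $C_{i,i+1}(m)$. So $T_i\phi$ satisfies all except possibly $C_{i,i+1}(m)$ and $C_{i,i+1}(0)$. The first holds because $tX_i-X_{i+1}$ vanishes on that hyperplane. The second holds because $\partial_i\phi$ is $s_i$-invariant. Thus $T_i$ and $\pi$ preserve $\mathbf Q$.

The operator $\omega$ turns $C_{ij}(a)$ into $C_{i-1,j-1}(a)$ for $1<i<j$, and turns $C_{1j}(a)$ into $C_{j-1,n}(1-a)$. The range $-m<a\le m$ is stable under $a\mapsto1-a$. So $\omega^{\pm1}$, and hence $\mathcal Y$, preserve $\mathbf Q$.

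Next, $tT_i^{-1}\phi=s_i\phi+(t-1)X_i\partial_i\phi\equiv s_i\phi\pmod{X_i}$. Applying this for $i=n-1,\dots,1$ gives $Y_1\phi\equiv\tau_1\phi\pmod{X_1}$. That is,
$$(Y_1\phi)_w\equiv A_{w^{-1}(1)}\phi_w\pmod{X_1}.$$
Hence $X_1$ divides $f(Y_1)\phi$, and $\pi_-$ preserves $\mathbf Q$.

The equation $T_i\phi=t\phi$ is equivalent to $s_i\phi=\phi$. So $e_+\mathbf Q$ consists of tuples $\phi_w=w(F)$. By symmetry these satisfy $C_{ij}(a)$ for all $|a|\le m$, which says exactly that $F\in Q_m(A)$.

Finally,
$$T_i+1=(1+s_i)\,\frac{X_i-tX_{i+1}}{X_i-X_{i+1}},$$
and $(X_i-tX_{i+1})\nabla$ is $s_i$-invariant. So $\phi\in\mathbf Q$ lies in $e_-\mathbf Q$ exactly when $\phi/\nabla$ is $W$-invariant.

Since $t^2\ne1$, the polynomial $\nabla$ is coprime to its image under the longest permutation. An invariant $\phi/\nabla$ therefore has no poles. Among the hyperplanes defining $\mathbf Q$, the polynomial $\nabla$ vanishes exactly on those with $a=m$. The conditions left on $\phi/\nabla$ are those with $|a|<m$, and they define $Q_{m-1}(A)$. ∎

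### The Hilbert series

For a fixed type, the admissible parameters are the field-valued points of a finitely generated domain $R_m$. It is obtained from $\mathbb Z[q^{\pm1},Z_c^{\pm1}]$ by inverting the differences in the definition of admissibility. Both assertions of Theorem C are unaffected by field extension, so they depend only on a prime of $R_m$.

We use the standard fact that a Noetherian local domain, other than a field, is dominated by a discrete valuation ring of its fraction field.

Let $\mathcal O$ be a discrete valuation ring that is an $R_m$-algebra, with fraction field $\mathbb K$ and residue field $\Bbbk$. Let $\mathbf Q_{\mathcal O}\subset\mathbf Q_{\mathbb K}$ consist of the tuples with coefficients in $\mathcal O$. It is stable under $\mathbb H^f_{\mathcal O}$, because the generators divide only by $X_1$ and $X_i-X_{i+1}$.

Its reduction $\overline{\mathbf Q}$ is a submodule of $\mathbf Q_\Bbbk$, and $e_\pm\overline{\mathbf Q}$ has the Hilbert series of $e_\pm\mathbf Q_{\mathbb K}$. By Lemma 3 and induction, $e_-$ kills $\mathbf Q_\Bbbk/\overline{\mathbf Q}$. By $(*)$, this quotient is zero.

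Applying $e_+$ shows that every element of $Q_m(A)$ over $\Bbbk$ lifts to $\mathcal O$, and that the Hilbert series over $\Bbbk$ and $\mathbb K$ agree. Taking $\mathbb K=\operatorname{Frac}R_m$, we see that every prime of $R_m$ has the generic Hilbert series.

### Freeness

First suppose $q^p=1$ for some $p\ge1$. The polynomial ring $C=\Bbbk[X_1^p,\dots,X_n^p]^W$ commutes with the action of $\mathbb H^f$, and $\mathbf Q$ is finite over $C$. So $\operatorname{Tor}_1^C(\mathbf Q,\Bbbk)$ is a finite-dimensional graded $\mathbb H^f$-module.

Its $e_-$-part is $\operatorname{Tor}_1^C(\nabla Q_{m-1}(A),\Bbbk)$, which vanishes by induction. By $(*)$ the whole module vanishes, so $\mathbf Q$ is free over $C$. Its summand $Q_m(A)$ is then a maximal Cohen–Macaulay module, hence free over $\Bbbk[X]^W$.

This covers the maximal ideals of $R_m$, whose residue fields are finite. For any other prime $\mathfrak p$, choose $\mathcal O\subset\operatorname{Frac}(R_m/\mathfrak p)$ centered at a maximal ideal. Lift a homogeneous basis from the residue field to $\mathcal O$. By Nakayama's lemma in each degree, the lifts generate. By equality of Hilbert series, they form a basis over the fraction field. ∎

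### Proof of Corollary D

Let $q>0$ and $q\ne1$. The twisted space of [BEF] with exponents $a_1,\dots,a_n$ is $Q_m(A)$ with $A_i=q^{a_i}$. If the $a_i$ are real and no difference is a nonzero integer, this is admissible and of fixed type. The case $q=1$ is [BEF, Thm. 6.11].

The cyclotomic space of [BEF] has variables $x_i$ with $x_i^l=X_i$, a parameter $\mathbf q$ with $\mathbf q^l=q$, and multiplicities $m_0=0,m_1,\dots,m_{l-1}$. Decompose it under $(\mathbb Z/l)^n$. Each summand consists of elements $\prod_ix_i^{d_i}\cdot F(X)$, where $d_i=r_i+lm_{r_i}$ and $0\le r_i<l$.

When the hyperplanes are distinct, substitution turns quasi-invariance into the condition $F\in Q_m(A)$, with $A_i=\mathbf q^{d_i}$. Distinct $d_i$ are incongruent modulo $l$. So the parameters are admissible and of fixed type unless $\mathbf q$ is one of finitely many roots of unity.

In both cases, Theorem C gives freeness and a constant Hilbert series. By the generic results of [BEF], this series is the classical one. ∎

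## 5. Proof of Theorem B

Take $A=(1,\dots,1)$ in Theorem C and combine it with [BEF, Thm. 6.2]. We obtain:

$(**)$ If $q^j\ne1$ for $1\le j\le nm$, then $Q_{m,q}$ is free and has the Hilbert series of $Q_{m,1}$.

From now on $q$ has finite order $p$, and $P=\mathbb C[X]$.

### Reduction from $m$ to $\rho$

Extend $\delta_m$ to negative indices by $\delta_{-1-m}=\delta_m^{-1}$. Then $\delta_{m+p}(x,y)=(x^p-y^p)^2\delta_m(x,y)$ for all $m\in\mathbb Z$.

For a representation $V$ of $W$, define $L_m(V)\subset\mathbb C(X)\otimes V$ as the intersection of the following lattices, over all height-one primes $\mathfrak p$ of $P$. If $\mathfrak p=(X_i-q^aX_j)$, take
$$P_{\mathfrak p}\otimes V_+\ \oplus\ \delta_m(X_i,X_j)P_{\mathfrak p}\otimes V_-,\tag{4}$$
where $V_\pm$ are the eigenspaces of $s_{ij}$. Otherwise take $P_{\mathfrak p}\otimes V$.

For $m\ge0$, the invariants of the diagonal action are $L_m(V)^W=(Q_{m,q}\otimes V)^W$. So $Q_{m,q}$ is a direct sum of copies of the modules $L_m(\lambda)^W$, where $\lambda$ runs over the irreducible representations.

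Let $\gamma(\lambda)$ be the scalar by which $\sum_{i<j}(1-s_{ij})$ acts on $\lambda$. It equals $\binom n2-\operatorname{ct}(\lambda)$, where $\operatorname{ct}$ is the sum of the contents.

We need the following classical theorem ([BC]; see also [BEG, FV] for $S_n$). For $K\ge0$, the module
$$\{\phi\in P\otimes\lambda:\ (X_i-X_j)^{2K}\text{ divides }(1\otimes(1-s_{ij}))\phi\text{ for all }i<j\}$$
is the standard module of type $\lambda$ over the rational Cherednik algebra. That is, it equals $G\cdot(P\otimes\lambda)$ for a $W$-equivariant matrix $G\in P\otimes\operatorname{End}\lambda$, homogeneous of degree $K\gamma(\lambda)$.

**Lemma 4.** If $|2k+1|\le p$, then $G(X_1^p,\dots,X_n^p)\,L_k(\lambda)=L_{k+Kp}(\lambda)$.

*Proof.* The determinant of $G$ is, up to a constant, a product of factors $X_i-X_j$. So we need only check the primes $\mathfrak p=(X_i-q^aX_j)$.

With respect to the eigenspaces of $s_{ij}$, write $G=\operatorname{diag}(1,(X_i-X_j)^{2K})\,U$. The matrix $U$ is invertible over $P_{(X_i-X_j)}$ and commutes with the diagonal action of $s_{ij}$. Hence the off-diagonal blocks of $U^{\pm1}$ vanish on $X_i=X_j$. Those of $U(X^p)^{\pm1}$ therefore vanish at $\mathfrak p$.

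Since $|2k+1|\le p$, the valuation of $\delta_k(X_i,X_j)$ at $\mathfrak p$ is $0$ or $\pm1$. So $U(X^p)^{\pm1}$ preserve the lattice (4) for $k$. The diagonal factor then changes $\delta_k$ into $\delta_{k+Kp}$. ∎

Call $(m,\lambda)$ *classical* if $L_m(\lambda)^W$ has Hilbert series $z^{m\gamma(\lambda)}h_\lambda(z)$. At $q=1$ this holds for all $m\ge0$, by Lemma 4 with $p=1$ and $k=0$.

For $m\ge0$, the graded dimensions of $L_m(\lambda)^W$ are upper semicontinuous in $q$. By $(**)$, they all take their generic values at $q=1$. So $Q_{m,q}$ has the Hilbert series of $Q_{m,1}$ if and only if every $(m,\lambda)$ is classical.

Write $m=k+Kp$ with $K\ge0$ and $k\in\{\rho,\,-1-\rho\}$. By Lemma 4, $L_m(\lambda)^W$ is a degree shift of $L_k(\lambda)^W$, and $(m,\lambda)$ is classical exactly when $(k,\lambda)$ is.

Multiplication by the antisymmetric polynomial $\prod_{i<j}\delta_\rho(X_i,X_j)$ identifies $L_{-1-\rho}(\lambda)^W$ with $L_\rho(\lambda')^W$, where $\lambda'=\lambda\otimes\mathrm{sgn}$. This also preserves being classical. Indeed, $\gamma(\lambda)+\gamma(\lambda')=n(n-1)$, and $h_{\lambda'}=z^{\operatorname{ct}(\lambda)}h_\lambda$ by (3).

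Both questions in Theorem B thus have the same answer for $m$ as for $\rho$. Also $q^{2m+1}=1$ exactly when $p=2\rho+1$. We may therefore assume $m=\rho$, so that $2m+1\le p$. The case $p>nm$ is covered by $(**)$. It remains to treat
$$2m+1\le p\le nm,$$
which forces $n\ge3$. In this range $\delta_m(x,y)$ divides $x^p-y^p$.

### The Hilbert series is not classical

Put
$$E=L_m(\mathbb C^n)=\{(F_1,\dots,F_n)\in P^n:\ \delta_m(X_i,X_j)\text{ divides }F_i-F_j\}.$$
The invariant element $(X_1^p,\dots,X_n^p)\in E$ has a nonzero component in $\lambda=(n-1,1)$, of degree $p\le nm$. The classical series for this $\lambda$ starts in degree $nm+1$. This proves part (1).

### Freeness when $p=2m+1$

The module $L_0(\lambda)$ equals the free module $P\otimes_{P^W}(P\otimes\lambda)^W$, since the two agree at every height-one prime. As $\delta_m(x,y)=x^p-y^p$, the module $L_m(\lambda)$ is the pullback of $L_0(\lambda)$ under the flat map $X\mapsto X^p$. It is therefore free over $P$. Its summand $L_m(\lambda)^W$ is then free over $P^W$.

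### Freeness when $n=3$

The module $L_m(\mathrm{sgn})$ is free of rank one, so it suffices to show that $E$ is free. We have $E\cong P\oplus\Sigma$, where $\Sigma$ is the syzygy module of $\delta_m(X_1,X_2)$, $\delta_m(X_2,X_3)$, $\delta_m(X_3,X_1)$. As $\Sigma$ is reflexive, it is the graded module of sections of a rank-two vector bundle on $\mathbb P^2$.

The element $(X_1^p,X_2^p,X_3^p)$ gives the syzygy $(g_{12},g_{23},g_{31})$, where
$$g_{ij}=\prod_{m<a<p-m}(X_i-q^aX_j).$$
A common zero in $\mathbb P^2$ would give integers $m<a,b,c<p-m$ with $p\mid a+b+c$. This is impossible, since
$$p\le3m<a+b+c<3p-3m\le2p.$$
So a twist of the bundle has a nowhere vanishing section, and the bundle is an extension of line bundles. Every such extension on $\mathbb P^2$ splits. Hence $\Sigma$ is free.

### Failure of freeness when $n\ge4$ and $p\ge2m+2$

Put $k=\max(4,\lceil p/m\rceil)$. Then $k\le n$ and $p\le km$. Also $2p\ge k(m+1)$: this is clear for $k=4$, and follows from $p\ge(k-1)m+1$ for $k>4$.

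Place the points $a_i=\lfloor ip/k\rfloor$, for $1\le i\le k$, on the circle $\mathbb Z/p$. Each gap between neighbours is at most $m$. Any two consecutive gaps add up to at least $m+1$. So two of these points are within distance $m$ exactly when they are neighbours.

Let $x=(q^{a_1},\dots,q^{a_k},x_{k+1},\dots,x_n)$, with the last $n-k$ coordinates generic. The functions $u_i=X_i^p$ are local coordinates at $x$, and
$$E_x=\{F\in P_x^n:\ u_i-u_{i+1}\text{ divides }F_i-F_{i+1}\text{ for }i\in\mathbb Z/k\}.$$
This is the direct sum of a free module and the syzygy module of the generators of
$$J=(u_1-u_2,\ \dots,\ u_{k-1}-u_k,\ u_k-u_1).$$
The ideal $J$ is also generated by a regular sequence of length $k-1\ge3$. So $P_x/J$ has projective dimension at least $3$, and the syzygy module is not free. Hence $E_x$ is not free.

The coordinates of $x$ are distinct, so $W$ acts freely at $x$. By Galois descent, $E_x=P_x\otimes_{P^W}E^W$. Thus $E^W$ is not free over $P^W$. It is a direct summand of $Q_{m,q}$, so $Q_{m,q}$ is not free either. This proves part (2). ∎
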